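\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Numb}[Thm]{}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title[Lifting Commutation Relations Directly]{Lifting Commutation Relations Directly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blackadar proved that the quotient maps from $A*B$ and $A*_{\C}B$ onto $A\otimes B$ split when $A$ is semiprojective and absorbs $B$ smoothly. We give a half-page proof which applies the definition of semiprojectivity once, to one explicit extension of $A$, and needs no lifting theorem. We also show that semiprojectivity can be dropped when $B$ is strongly self-absorbing. This settles several cases which Blackadar left open.
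\end{abstract}

\maketitle

\section{Introduction}

Two commuting subalgebras of a quotient C*-algebra need not have commuting lifts, even when each of them lifts on its own. For unital C*-algebras $A$ and $B$, the universal instance of this problem concerns the quotient map $\pi$ from the full free product $A*B$, or from the unital full free product $A*_{\C}B$, onto the maximal tensor product $A\otimes B$. A {\em splitting} is a *-homomorphism $\sigma$ with $\pi\circ\sigma=\id$. Suppose that $\alpha$ and $\gamma$ are *-homomorphisms from $A$ and $B$ into some C*-algebra, and that modulo an ideal their images commute and share a unit. Then $(\alpha*\gamma)\circ\sigma$ replaces them by a commuting pair without changing them modulo the ideal.

\begin{Ex}\label{ExShift}
(cf.\ \cite[1.4]{Bla15}) There is no splitting if $A=B=C([-1,1])$. The real and imaginary parts of the unilateral shift commute modulo the compact operators, so a splitting would produce a normal compact perturbation of the shift. The Fredholm index rules this out.
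\end{Ex}

Blackadar discovered that splittings do exist for some pairs, including $A=B=O_2$ and $A=B=O_\infty$. His main theorem \cite[5.2]{Bla15} gives one whenever $A$ is semiprojective and the map $a\mapsto a\otimes1$ is homotopic to an isomorphism from $A$ onto $A\otimes B$. Our purpose is to give a simpler proof of this theorem (Theorem \ref{Main}).

The original proof is an application of the Homotopy Lifting Theorem, and the work is done in \cite{Bla16}, in four stages:
\begin{enumerate}
\item[(i)] a Chinese Remainder Theorem, which describes the quotient by an intersection of two ideals \cite[2.1]{Bla16};
\item[(ii)] a theorem on partial lifts which are prescribed modulo a second ideal \cite[3.1]{Bla16};
\item[(iii)] a uniform $\epsilon$--$\delta$ theorem, relative to a set of generators, on lifting homomorphisms close to a liftable one \cite[4.1]{Bla16};
\item[(iv)] a subdivision of the homotopy, with (iii) applied to a path algebra over each subinterval \cite[5.1]{Bla16}.
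\end{enumerate}
Since only the endpoint of the homotopy has to be lifted, (iv) can be replaced by \cite[6.2]{Bla16} and connectedness of $[0,1]$. This is the shortest route we know in the literature, and it still passes through (i)--(iii). Later work has aimed at greater generality. Oyetunbi and Tikuisis \cite{OT23} weaken the hypothesis of semiprojectivity, keeping stages (i), (iii) and (iv). Carri\'on and Schafhauser \cite{CS23} and Shulman \cite{Shu25} prove homotopy lifting theorems for asymptotic morphisms, using shape theory and presentations of mapping cylinders respectively.

Our proof uses none of these results. We write down an extension $M$ of $A$ whose elements record sequences of preimages of the maps to be lifted. Its kernel is a $c_0$-sum, so it splits after finitely many summands are discarded, and the remaining coordinates of the splitting are the desired lifts (Lemma \ref{Key}). One use of this, at the supremum of the times at which the homotopy lifts, proves the theorem. Intersections of ideals, generators, uniform estimates and path algebras do not appear. The same lemma gives the theorem on infinite free products \cite[5.3]{Bla15}, which originally had a separate proof.

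The statement of Lemma \ref{Key} is not new: it is a sequential form of (iii). The idea of applying semiprojectivity to ideals of finitely supported sequences also comes from Blackadar's proof of (iii). The simplification is that $M$, which is a pullback along a map he constructs by means of (i), can be defined and used directly. Pulling a lifting problem back to an extension is a standard device (cf.\ \cite{Lor97}), and a related algebra of bounded paths with prescribed image in a quotient occurs in \cite[Lemma 3.7]{Bun26}.

The complete proof of the main theorem consists of \ref{SP}, \ref{Corner}, \ref{Key} and \ref{Main}. Section \ref{Sec4} is a supplement, in which a different argument removes semiprojectivity from the known concrete examples.

\section{Preliminaries}

Homomorphisms are *-homomorphisms, ideals are closed and two-sided, and tensor products are maximal. Limits and paths of homomorphisms refer to the point-norm topology. We write $\ell^\infty(E)$ and $c_0(E)$ for the C*-algebras of bounded sequences and of null sequences in $E$.

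\begin{Numb}\label{SP}
A separable C*-algebra $A$ is {\em semiprojective} \cite{Bla85} if, for every increasing sequence $(K_N)$ of ideals in a C*-algebra $M$, each homomorphism $A\to M/\overline{\bigcup_N K_N}$ lifts to $M/K_N$ for some $N$. We only need the case where the homomorphism is an isomorphism: if $M\to A$ is surjective with kernel $\overline{\bigcup_N K_N}$, then $M/K_N\to A$ splits for some $N$.
\end{Numb}

\begin{Numb}\label{Corner}
The two free products can be treated together. Let $A$ and $B$ be unital, let $p\in A*B$ be the unit of the copy of $A$, and put $E=p(A*B)p$. Since $\pi(p)=1$, the quotient map restricts to a unital surjection $\pi:E\to A\otimes B$. The inclusion $j:A\to E$ is unital, and $\pi\circ j$ is the embedding
$$\iota:A\to A\otimes B,\qquad \iota(a)=a\otimes1 .$$
From now on, a {\em lift} of $\phi:A\to A\otimes B$ means a unital homomorphism $\rho:A\to E$ with $\pi\circ\rho=\phi$.

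{\em It suffices to lift one isomorphism $\phi:A\to A\otimes B$.} Indeed, $\rho\circ\phi^{-1}$ then splits $A*B\to A\otimes B$ and sends $1$ to $p$. Composing it with the canonical map $A*B\to A*_{\C}B$ gives a unital splitting of $A*_{\C}B\to A\otimes B$.

All of this remains true if $B$ is a finite or infinite tensor product of unital C*-algebras and we use the free products of $A$ with all the factors of $B$.
\end{Numb}

\begin{Numb}\label{Facts}
The following facts are needed only to supply examples. Here $O_2$ and $O_\infty$ are the Cuntz algebras, $Z$ is the Jiang--Su algebra, and Kirchberg algebras are taken to be unital.
\begin{enumerate}
\item[(i)] $O_2\otimes B\cong O_2$ for every separable simple unital nuclear $B$ \cite{KP00}, and the unitary group of $O_2$ is connected \cite{Cun81}.
\item[(ii)] $A\otimes O_\infty\cong A$ for every Kirchberg algebra $A$, and $O_\infty^{\otimes\infty}\cong O_\infty$ (\cite{KP00}, \cite[7.2.6]{Ror02}).
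\item[(iii)] $Z^{\otimes\infty}\cong Z$, and $M_{2^\infty}\otimes Z\cong M_{2^\infty}$ for the CAR algebra $M_{2^\infty}$ \cite{JS99}.
\end{enumerate}
\end{Numb}

\section{Splitting the Quotient Map}\label{Sec3}

\begin{Def}
(\cite[5.1]{Bla15}) For unital $A$ and $B$, the algebra $A$ {\em absorbs $B$ smoothly} when there is a continuous path $(\phi_t)_{0\leq t\leq1}$ of homomorphisms $A\to A\otimes B$ such that $\phi_0=\iota$ and $\phi_1$ is an isomorphism.
\end{Def}

\begin{Lem}\label{Key}
Let $A$ be unital and semiprojective, and let $\pi:E\to C$ be a surjective homomorphism of unital C*-algebras. Let $\psi_n:A\to E$ be unital homomorphisms and $\beta_n:A\to C$ homomorphisms such that
$$\|\beta_n(a)-\pi(\psi_n(a))\|\to0\qquad(a\in A).$$
Then for all large $n$ there is a unital homomorphism $\rho_n:A\to E$ with $\pi\circ\rho_n=\beta_n$.
\end{Lem}

\begin{proof}
Put
$$M=\bigl\{(a,(x_n))\in A\oplus\ell^\infty(E):\ \pi(x_n)=\beta_n(a)\text{ for all }n,\ \ \|x_n-\psi_n(a)\|\to0\bigr\}.$$
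This is a C*-subalgebra, because each of the two conditions equates two homomorphisms, with values in $\ell^\infty(C)$ and $\ell^\infty(E)/c_0(E)$ respectively.

The projection $M\to A$ is onto. Indeed, given $a\in A$, the definition of the quotient norm provides preimages $y_n\in E$ of $\beta_n(a)-\pi(\psi_n(a))$ with $\|y_n\|\to0$, and we take $x_n=\psi_n(a)+y_n$. The kernel of the projection is $0\oplus c_0(\ker\pi)$. This is the closure of $\bigcup_N K_N$, where $K_N$ is the ideal of sequences in $\ker\pi$ which vanish for $n>N$. By \ref{SP}, the map $M/K_N\to A$ has a splitting $\tau$ for some $N$.

For $n>N$ the coordinate $x_n$ is a well-defined homomorphism $M/K_N\to E$; let $\rho_n$ be its composition with $\tau$. The first condition defining $M$ gives $\pi\circ\rho_n=\beta_n$. The second shows that the projections $1-\rho_n(1)$ tend to $0$, so they are $0$ for large $n$.
\end{proof}

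\begin{Thm}[{\cite[5.2]{Bla15}}]\label{Main}
Suppose that $A$ and $B$ are separable and unital, that $A$ is semiprojective, and that $A$ absorbs $B$ smoothly. Then $A*B\to A\otimes B$ has a splitting, and $A*_{\C}B\to A\otimes B$ has a unital splitting.
\end{Thm}

\begin{proof}
Use the notation of \ref{Corner}, and let $(\phi_t)$ join $\iota$ to an isomorphism. The set $T$ of those $t\in[0,1]$ for which $\phi_t$ has a lift contains $0$. Let $s=\sup T$, choose $s_n\in T$ with $s_n\to s$, and let $\psi_n$ be a lift of $\phi_{s_n}$. Put $t_n=\min(s+\frac1n,1)$.

Both $\phi_{t_n}$ and $\pi\circ\psi_n$ converge to $\phi_s$, so Lemma \ref{Key} gives $t_n\in T$ for large $n$. Then $t_n\leq s$, which forces $t_n=1$. Thus the isomorphism $\phi_1$ has a lift, and \ref{Corner} applies.
\end{proof}

The other general results of \cite{Bla15} come from the case of Lemma \ref{Key} in which $(\psi_n)$ is constant.

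\begin{Thm}[{\cite[5.3--5.6]{Bla15}}]\label{Second}
Let $A$ and $P$ be separable and unital, with $A$ semiprojective, $P\cong P^{\otimes\infty}$ and $A\otimes P\cong A$. Let $1\leq m\leq\infty$. Then the quotient map onto $A\otimes P^{\otimes m}$ from the full free product of $A$ and $m$ copies of $P$ has a splitting, and the one from the unital free product has a unital splitting.
\end{Thm}

\begin{proof}
Put $B=P^{\otimes m}$. Then $B^{\otimes\infty}\cong P$, so we may write $A=A_0\otimes B^{\otimes\infty}$ with $A_0\cong A$. Let $\beta_n:A\to A\otimes B$ be the isomorphism which moves the $n$th copy of $B$ to the new tensor factor and moves each later copy down one place. It agrees with $\iota$ on $A_0\otimes B^{\otimes(n-1)}$, so $\beta_n\to\iota=\pi\circ j$. By Lemma \ref{Key} with $\psi_n=j$, some $\beta_n$ has a lift. Apply \ref{Corner}.
\end{proof}

\begin{Cor}[{\cite[5.8]{Bla15}}]\label{Examples}
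The conclusion of Theorem \ref{Main} holds in each of these cases:
\begin{enumerate}
\item[(i)] $A=O_2$, and $B$ is separable, simple, unital and nuclear;
\item[(ii)] $A$ is a semiprojective Kirchberg algebra, and $B=O_\infty$;
\item[(iii)] $A$ is unital, semiprojective and $Z$-stable, and $B=Z$.
\end{enumerate}
\end{Cor}

\begin{proof}
Cases (ii) and (iii) follow from \ref{Facts} and Theorem \ref{Second} with $m=1$.

Case (i) needs only \ref{Facts}(i) and Cuntz's description of homomorphisms from $O_2$ by unitaries \cite{Cun81}. Let $s_1,s_2$ be the generating isometries of $O_2$, and let $\phi:O_2\to O_2\otimes B$ be an isomorphism. Then
$$u=\phi(s_1)\iota(s_1)^*+\phi(s_2)\iota(s_2)^*$$
is a unitary with $u\iota(s_i)=\phi(s_i)$. Since the unitary group of $O_2\otimes B\cong O_2$ is connected, $u$ is a product of exponentials $e^{ih}$ with $h=h^*$, so $u=\pi(v)$ for a unitary $v\in E$. The isometries $vj(s_1)$ and $vj(s_2)$ satisfy the Cuntz relation, and so define a lift of $\phi$.
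\end{proof}

\section{Is Semiprojectivity Needed?}\label{Sec4}

It cannot simply be deleted from Theorem \ref{Main}.

\begin{Ex}
Let $A=C([-1,1]^{\N})$ and $B=C([-1,1])$. Then $A\otimes B\cong A$, and any two unital homomorphisms $A\to A\otimes B$ are homotopic because the Hilbert cube is convex. So $A$ absorbs $B$ smoothly. There are unital homomorphisms $f:B\to A$ and $g:A\to B$ with $g\circ f=\id$. If $\sigma$ were a splitting for the pair $(A,B)$, then $(g*\id)\circ\sigma\circ(f\otimes\id)$ would be one for $(B,B)$, contrary to Example \ref{ExShift}.
\end{Ex}

On the other hand, we did not use semiprojectivity in Corollary \ref{Examples}(i). We now remove it from (ii) and (iii), again by lifting only unitaries. Write $U_0(C)$ for the identity component of the unitary group of $C$.

\begin{Numb}\label{SSA}
A separable unital C*-algebra $D\neq\C$ is {\em strongly self-absorbing} if $d\mapsto d\otimes1$ is approximately unitarily equivalent to an isomorphism $D\to D\otimes D$. Examples are $O_2$, $O_\infty$, $Z$ and $M_{2^\infty}$ \cite{TW07}. We use two properties of such a $D$:
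\begin{enumerate}
\item[(i)] $D\cong D^{\otimes\infty}$ \cite[\S1]{TW07}.
\item[(ii)] There are $w_k\in U_0(D\otimes D)$ with $w_k(d\otimes1)w_k^*\to1\otimes d$ for all $d\in D$. This follows from \cite[2.2]{DW09}, whose hypothesis of $K_1$-injectivity always holds by \cite{Win11}.
\end{enumerate}
\end{Numb}

The next lemma is a standard use of quasicentral approximate units \cite{Arv77}; compare \cite[\S4]{TW07}.

\begin{Lem}\label{Unitary}
Let $\pi:E\to C$ be a surjective homomorphism of unital C*-algebras, $X\subseteq E$ a finite set, and $C_0\subseteq C$ a unital C*-subalgebra commuting with $\pi(X)$. For every $u\in U_0(C_0)$ and $\epsilon>0$ there is a unitary $v\in E$ with $\pi(v)=u$ and $\|[v,x]\|<\epsilon$ for all $x\in X$.
\end{Lem}

\begin{proof}
The unitary $u$ is a finite product of exponentials, so it is enough to treat $u=e^{ih}$ with $h=h^*\in C_0$. Let $y$ be a self-adjoint preimage of $h$, and let $(e_\lambda)$ be an approximate unit for $\ker\pi$ which is quasicentral in $E$. Then $y_\lambda=(1-e_\lambda)y(1-e_\lambda)$ is also a self-adjoint preimage of $h$. For $x\in X$ we have $[y,x]\in\ker\pi$, and hence
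$$\|[e^{iy_\lambda},x]\|\leq\|[y_\lambda,x]\|\leq2\|y\|\,\|[e_\lambda,x]\|+\|[y,x](1-e_\lambda)\|\to0 .$$
Take $v=e^{iy_\lambda}$ with $\lambda$ large.
\end{proof}

We combine this with Elliott's one-sided intertwining argument (cf.\ \cite[2.3.5]{Ror02}), arranging convergence in $E$ and surjectivity in the quotient.

\begin{Thm}\label{NoSP}
Let $D$ be strongly self-absorbing, and let $A$ be any separable unital C*-algebra with $A\otimes D\cong A$. Then $A*D\to A\otimes D$ has a splitting, and $A*_{\C}D\to A\otimes D$ has a unital splitting.
\end{Thm}

\begin{proof}
Use the notation of \ref{Corner} with $B=D$. We claim that for every finite $F\subseteq A$, every $c\in A\otimes D$ and every $\epsilon>0$, there are a unitary $v\in E$ and an $a\in A$ with
$$\|[v,j(x)]\|<\epsilon\quad(x\in F),\qquad\|\pi(vj(a)v^*)-c\|<\epsilon .$$
By \ref{SSA}(i) we may write $A=A_0\otimes D^{\otimes\infty}$. Put $A_m=A_0\otimes D^{\otimes m}$. By density we may assume that, for some $m$, we have $F\subseteq A_m$ and $c$ is a finite sum $\sum b_i\otimes d_i$ with $b_i\in A_m$. Let $\kappa:D\to A$ be the inclusion of the $(m+1)$st copy of $D$, and put
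$$a=\sum b_i\kappa(d_i),\qquad u_k=(\kappa\otimes\id)(w_k),$$
with $w_k$ as in \ref{SSA}(ii). The algebra $C_0=\kappa(D)\otimes D$ commutes with $\iota(A_m)$, and $u_k\in U_0(C_0)$. Therefore $u_k\iota(a)u_k^*\to c$. Lemma \ref{Unitary}, applied to $X=j(F)$ and $u=u_k$ with $k$ large, proves the claim.

Now take a dense sequence $(x_n)$ in $A$, and a sequence $(c_n)$ in $A\otimes D$ every tail of which is dense. Starting with $V_0=1$, obtain $v_n$ and $a_n$ inductively from the claim with
$$F=F_n=\{x_1,\dots,x_n,a_1,\dots,a_{n-1}\},\quad c=\pi(V_{n-1})^*c_n\pi(V_{n-1}),\quad\epsilon=2^{-n},$$
and set $V_n=V_{n-1}v_n$. The homomorphisms $\psi_n=V_nj(\cdot)V_n^*$ satisfy
$$\|\psi_n(x)-\psi_{n-1}(x)\|<2^{-n}\quad(x\in F_n),\qquad\|\pi(\psi_n(a_n))-c_n\|<2^{-n}.$$
So they converge to a unital homomorphism $\psi:A\to E$, and $\|\pi(\psi(a_n))-c_n\|<2^{1-n}$ for all $n$. Thus $\pi\circ\psi$ has dense range. It is also isometric, being a limit of unitary conjugates of $\iota$. Hence it is an isomorphism with lift $\psi$, and \ref{Corner} applies.
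\end{proof}

With \ref{Facts}, this answers several of the questions in \cite[\S6]{Bla15}:

\begin{Cor}
The conclusion of Theorem \ref{Main} holds when $A$ is an arbitrary Kirchberg algebra and $B=O_\infty$. It also holds when $(A,B)$ is $(Z,Z)$, $(M_{2^\infty},Z)$ or $(M_{2^\infty},M_{2^\infty})$.
\end{Cor}

Like Blackadar's, all these splittings involve an isomorphism $A\cong A\otimes B$, and we do not obtain an explicit formula for any of them.

\end{document}
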